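\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\ep}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}\ }
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tl}{\underline{\theta}}
\newcommand{\tu}{\overline{\theta}}
\newcommand{\HFa}{\mbox{\rm\bf HF$_1$}}
\newcommand{\HFb}{\mbox{\rm\bf HF$_2$}}
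\newcommand{\HA}{\mbox{\rm\bf H$\Ac$}}
\newcommand{\HN}{\mbox{\rm\bf HN$^0$}}
\newcommand{\KP}{\mbox{\rm\bf KP}}
\newcommand{\EF}{\mbox{\rm\bf EF}}
\newcommand{\NA}{\mbox{\rm\bf NA}}
\newcommand{\NAw}{\mbox{\rm\bf NA$^w$}}
\newcommand{\NAs}{\mbox{\rm\bf NA$^s$}}
\newcommand{\NAr}{\mbox{\rm\bf NA$^r$}}
\newcommand{\Da}{\mbox{\rm\bf D$_1$}}
\newcommand{\Db}{\mbox{\rm\bf D$_2$}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{A short proof of the no-arbitrage criteria under proportional
transaction costs and general information structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bouchard (2006)
on robust and strict no-arbitrage in discrete-time markets where the
agent need not observe bid and ask prices. Adding one fictitious good
for each elementary order turns robust no-arbitrage into the ordinary
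no-arbitrage condition of a frictionless market. The frictionless
theorem is then proved by eliminating one asset at a time. No random
subsequence, measurable selection or separation theorem is used.
\end{abstract}

\noindent Key words: Robust no-arbitrage, transaction costs, restricted
information, slack variables.

\smallskip
\noindent JEL Classification Numbers: G10.

\smallskip
\noindent AMS (2020) Subject Classification: 91G15, 60G42.

\section{Introduction}

An agent whose orders are executed with a delay, or who sees only part
of the market, trades at prices that are not adapted to his filtration.
For frictionless markets, Kabanov and Stricker \cite{KS06} showed that
the theorem of Dalang, Morton and Willinger \cite{DMW} remains true in
this situation, once prices are replaced by their optional projections.
For markets with proportional transaction costs and adapted prices, the
basic criteria are those of \cite{KRS02}, \cite{KRS03} and \cite{Sch};
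see \cite{KM} for a weaker condition. Bouchard \cite{B} treated
transaction costs and an arbitrary filtration together. De Valli\`ere,
Kabanov and Stricker \cite{DKS} then revisited the problem with orders
that act linearly, and added a hedging theorem; see also \cite{KSaf}.

To our knowledge, the existing proofs under restricted information all
follow the scheme of \cite{KS01}, which is still the one used in the
recent account \cite{Schwab} of the frictionless case. One first proves
that the cone of attainable claims is closed in probability. This takes
an induction on time, random subsequences, and an inner induction which
removes the coordinates of exploding strategies. One then applies the
Kreps--Yan separation theorem. With transaction costs, a second round
of separation and exhaustion makes the price system strictly
consistent. Other methods, such as those of \cite{Rok} and \cite{SS},
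have been developed for adapted prices.

The aim of this note is to prove the main theorem of \cite{B}, under
its original assumptions, without these steps. We use two observations.

The first is that the theorem reduces to its frictionless case. We let
the agent place each elementary order in any real amount, positive or
negative. Whenever the order cannot be reversed at no cost, it also
delivers the same amount of a fictitious good of its own. Ending with
no debt in that good forces the amount to be non-negative. Ending with
a positive quantity of it, and no debt in any good, counts as an
arbitrage. Robust no-arbitrage thus becomes plain no-arbitrage in a
linear market, and strict consistency just says that the fictitious
goods have positive prices. This is the slack variable device of linear
programming, see \cite{Schr}. A different frictionless enlargement, in
which prices are randomized inside the spread, is used in \cite{BDT}
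under no-arbitrage of the second kind.

The second is that the frictionless super-hedging theorem can be proved
directly, by induction on the number of assets. The position in each
new asset is any random variable lying between an essential supremum
and an essential infimum, and no-arbitrage ensures that a finite one
exists. Closedness and the existence of a pricing density are then
immediate consequences. The inductive step is a conditional form of
Fourier--Motzkin elimination, or of the one-dimensional step in the
proof of the Hahn--Banach theorem. An induction on the number of
statically traded options, which also carries the super-hedging theorem
along, appears in \cite{BN}, where a closedness result is proved first.

We have not found either argument in the literature on this theorem.
Beyond basic integration and conditional expectations, we use only the
existence of essential suprema. Section \ref{sec:abs} contains the
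statement and the complete proof. Section \ref{sec:app} illustrates the
construction in a security market.

\section{The abstract formulation}\label{sec:abs}

Let $(\Omega,\Fc,\Pb)$ be a probability space with a filtration
$(\Hc_t)_{t\in\T}$, where $\T=\{0,\dots,T\}$ and $\Hc_T\subset\Fc$.
We write $L^0(E;\Gc)$ for the set of $\Gc$-measurable random variables
with values in $E$, and omit $\Gc$ when it is $\Fc$. Relations between
random variables hold almost surely, and vectors are compared
componentwise.

\subsection{The model and the main result}

We recall the setting of \cite{B}. Orders take values in a closed
convex cone $\Ac$ of the space $\M^d$ of $d\times d$ matrices. Let
${\bf F}$ be the set of sequences $F=(F_t)_{t\in\T}$ of
$\Fc$-measurable random continuous maps from $\M^d$ to $\R^d$ such that

\smallskip
\HFa: $F_t(\lambda a)=\lambda F_t(a)$ for $\lambda\ge0$ and $a\in\M^d$;

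\HFb: $F_t(a+a')\ge F_t(a)+F_t(a')$ for $a,a'\in\Ac$.

\smallskip\noindent
The vector $F_t(a)$ is the change in the portfolio caused by the order
$a$ at time $t$. It need not be $\Hc_t$-measurable. Set
\begin{gather*}
N_t(F)=\{F_t(\eta):\eta\in L^0(\Ac;\Hc_t)\},\qquad
N^0_t(F)=N_t(F)\cap(-N_t(F)),\\
A_t(F)=N_0(F)+\dots+N_t(F)-L^0(\R^d_+).
\end{gather*}
Let $(e_{ij})$ be the canonical basis of $\M^d$, and let $U$ be the set
of those matrices $\pm e_{ij}$ which belong to $\Ac$. We call them
elementary orders. For $u=\pm e_{ij}$ and $a\in\M^d$, put
$a^u=(\pm a^{ij})^+$. The two structural assumptions of \cite{B} are:

\smallskip
\HA: $F_t(a)=\sum_{u\in U}a^uF_t(u)$ for all $a\in\M^d$ and $t\in\T$;

\HN: if $\eta\in L^0(\Ac;\Hc_t)$ and $F_t(\eta)\in N^0_t(F)$, then
$-\eta\in\Ac$ and $F_t(-\eta)=-F_t(\eta)$.

\smallskip\noindent
This form of \HA\ includes the convention that $F_t(\pm e_{ij})=0$ when
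$\pm e_{ij}\notin\Ac$. As in \cite{B}, the vectors $F_t(u)$, $u\in U$,
are assumed to be integrable. The no-arbitrage conditions are the
following.

\begin{description}
\item[\NAw:] $A_T(F)\cap L^0(\R^d_+)=\{0\}$.
\item[\NAs:] $A_t(F)\cap(-N_t(F)+L^0(\R^d_+))\subset N^0_t(F)$ for all $t$.
\item[\EF:] $N^0_t(F)=\{0\}$ for all $t$.
\item[\NAr:] There is $G\in{\bf F}$ satisfying \NAw\ such that, for all
$t$ and $\eta\in L^0(\Ac;\Hc_t)$, we have $G_t(\eta)\ge F_t(\eta)$, and
$G_t(\eta)=F_t(\eta)$ a.s.\ only if $F_t(\eta)\in N^0_t(F)$.
\item[\KP:] If $\xi_t,\tilde\xi_t\in N_t(F)$ for all $t$ and
$\sum_t(\xi_t+\tilde\xi_t)\ge0$, then this sum is zero and
$\xi_t\in N^0_t(F)$ for all $t$.
\end{description}

Under \HA, for a bounded random vector $Z$ and
$\eta\in L^0(\M^d;\Hc_t)$, set
\[
\bar F_t(\eta;Z)=\E[Z\cdot F_t(\eta)\,|\,\Hc_t]
:=\sum_{u\in U}\eta^u\,\E[Z\cdot F_t(u)\,|\,\Hc_t].
\]
Let $\Dc(F)$ be the set of bounded $Z\in L^0((0,\infty)^d)$ such that,
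for all $t\in\T$ and $\eta\in L^0(\Ac;\Hc_t)$,
\[
\Da:\ \bar F_t(\eta;Z)\le0,\qquad\qquad
\Db:\ F_t(\eta)\one_{\{\bar F_t(\eta;Z)=0\}}\in N^0_t(F).
\]

\begin{Theorem}[Bouchard \cite{B}]\label{thm}
Let $F\in{\bf F}$ satisfy \HA.

\noindent{\rm(i)} Assume \HN\ and one of the following: \NAr; \NAs\ and
\EF; \KP. Then $\Dc(F)\ne\emptyset$ and $A_T(F)$ is closed in
probability.

\noindent{\rm(ii)} If $\Dc(F)\neq\emptyset$, then \NAs, \NAr\ and \NAw\
hold.
\end{Theorem}

Without the references to \KP\ and \NAw, this is the main theorem of
\cite{B} (Subsection 2.4 of the arXiv version). We include them so as
to cover the other theorem of that paper (Subsection 2.3) as well. The
proof occupies the next three subsections.

\subsection{Frictionless markets}\label{sub:free}

In this subsection, $\Gc_1\supset\dots\supset\Gc_n$ are
sub-$\sigma$-algebras of $\Fc$, so that time runs backwards. We start
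with a standard localization argument, versions of which are in
\cite{KRS02} and \cite{B}.

\begin{Lemma}\label{lem:loc}
Let $Y,Y_1,\dots,Y_n$ be integrable and let $\theta_k\in L^0(\R;\Gc_k)$
satisfy $c_k:=\theta_k\E[Y_k|\Gc_k]\le0$. If $Y\le\sum_k\theta_kY_k$,
then $\E[Y]\le\sum_k\E[c_k]\le0$.
\end{Lemma}

\proof The case $n=0$ is trivial. For $n\ge1$, the event
$B=\{|\theta_n|\le p\}$ belongs to every $\Gc_k$. The induction
hypothesis, applied to
$(Y-\theta_nY_n)\one_B\le\sum_{k<n}\theta_k\one_BY_k$, gives
$\E[Y\one_B]\le\sum_{k\le n}\E[c_k\one_B]$. Let $p\to\infty$. \ep

Now fix $X_1,\dots,X_n\in L^0(\R^m)$, and define for $0\le k\le n$
\[
K_k=\Big\{\sum_{j\le k}\theta_jX_j:\theta_j\in L^0(\R;\Gc_j)\Big\},
\qquad C_k=K_k-L^0(\R^m_+).
\]
The no-arbitrage condition of this market is
\[
\NA:\quad K_n\cap L^0(\R^m_+)=\{0\}.
\]
When the $X_j$ are bounded, let $\Zc_k$ be the set of bounded
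$Z\in L^0(\R^m_+)$ such that $\E[Z\cdot X_j|\Gc_j]=0$ for all $j\le k$.

\begin{Lemma}\label{lem:hedge}
Assume that \NA\ holds and that the $X_j$ are bounded. A bounded
$g\in L^0(\R^m)$ belongs to $C_k$ if and only if $\E[Z\cdot g]\le0$ for
all $Z\in\Zc_k$.
\end{Lemma}

\proof Necessity follows from Lemma \ref{lem:loc}. We prove sufficiency
by induction on $k$. For $k=0$, take $Z^i=(g^i)^+$. Let $k\ge1$, and
assume that $\E[Z\cdot g]\le0$ on $\Zc_k$. For $Z\in\Zc_{k-1}$, put
\[
x_Z=\E[Z\cdot X_k\,|\,\Gc_k],\qquad g_Z=\E[Z\cdot g\,|\,\Gc_k].
\]
We look for $\theta\in L^0(\R;\Gc_k)$ such that $g_Z\le\theta x_Z$ for
every $Z\in\Zc_{k-1}$.

\step{1} Since $\Gc_k\subset\Gc_j$ for $j<k$, the set $\Zc_{k-1}$ is
stable under linear combinations with bounded non-negative
$\Gc_k$-measurable coefficients. Testing $g$ against
$Z\one_{\{x_Z=0,\,g_Z>0\}}\in\Zc_k$ shows that
\begin{equation}\label{eq:zero}
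g_Z\le0\quad\mbox{on }\{x_Z=0\},\qquad Z\in\Zc_{k-1}.
\end{equation}
Given $Z,Z'\in\Zc_{k-1}$, apply this to $(x_{Z'})^-Z+(x_Z)^+Z'$. We get
$g_Z/x_Z\le g_{Z'}/x_{Z'}$ on $\{x_Z>0>x_{Z'}\}$. Therefore
\[
\tl:=\esssup_{Z\in\Zc_{k-1}}\frac{g_Z}{(x_Z)^+}\ \le\
\tu:=\essinf_{Z\in\Zc_{k-1}}\frac{-g_Z}{(x_Z)^-},
\]
where a ratio with zero denominator is read as $-\infty$ on the left
and as $+\infty$ on the right. Both bounds are $\Gc_k$-measurable.

\step{2} We show that $B=\{\tl=+\infty\}$ is negligible. On $B$ we have
$\tu=+\infty$, hence $x_Z\ge0$ for every $Z\in\Zc_{k-1}$. By the
induction hypothesis, $-X_k\one_B\le V$ for some $V\in K_{k-1}$. Then
\NA\ forces $V+X_k\one_B=0$, so that $X_k\one_B\in K_{k-1}$. By the
necessity part, $\E[x_Z\one_B]\le0$. Thus every $x_Z$ vanishes on $B$,
and $\tl=-\infty$ there. Hence $\Pb[B]=0$. Replacing $X_k$ by $-X_k$,
we also get $\tu>-\infty$.

\step{3} The random variable $\theta=\tl\vee(\tu\wedge0)$ is therefore
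finite, and $\tl\le\theta\le\tu$. Together with \eqref{eq:zero}, this
gives $g_Z\le\theta x_Z$ for all $Z\in\Zc_{k-1}$. By the induction
hypothesis, the bounded vector $(g-\theta X_k)/(1+|\theta|)$ belongs to
$C_{k-1}$. Multiplying by $1+|\theta|$, we obtain
$g-\theta X_k\in C_{k-1}$, and so $g\in C_k$. \ep

We deduce the theorem of Kabanov and Stricker \cite{KS06}, here with
vector payoffs.

\begin{Proposition}\label{prop}
Under \NA, the set $C_n$ is closed in probability, and there is a
bounded $Z\in L^0((0,\infty)^m)$ such that, for all $k$, $Z\cdot X_k$
is bounded and $\E[Z\cdot X_k|\Gc_k]=0$.
\end{Proposition}

\proof Dividing all the $X_k$ by a finite random variable $W\ge1$
preserves \NA\ and replaces $C_n$ by $C_n/W$. If $Z$ has the required
properties for the $X_k/W$, then $Z/W$ has them for the $X_k$. We may
thus assume that the $X_k$ are bounded.

\step{1} Let $g_p\in C_n$ converge in probability to $g$. Passing to a
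subsequence, we may assume that the convergence is almost sure. After a
further division by $1+\sup_p|g_p|$, the $g_p$ are uniformly bounded.
Lemma \ref{lem:hedge} and dominated convergence then give $g\in C_n$.

\step{2} We use the exhaustion argument of Halmos and Savage \cite{HS}.
If $(Z_p)$ is a maximizing sequence for $\sum_i\Pb[Z^i>0]$ on $\Zc_n$,
then $Z=\sum_p2^{-p}Z_p/(1+\|Z_p\|_\infty)$ is a maximizer. Put
$g=(\one_{\{Z^i=0\}})_{i\le m}$. For every $Z'\in\Zc_n$ we have
$Z'\cdot g=0$, since otherwise $Z+Z'$ would do better than $Z$. So
$g\in C_n$ by Lemma \ref{lem:hedge}, and $g=0$ by \NA. \ep

\subsection{Removing the transaction costs: proof of (i)}\label{sub:lift}

For $(t,u)\in\T\times U$, let $I_{t,u}$ indicate that the order $u$
cannot be reversed at no cost:
\[
I_{t,u}=\begin{cases}
0&\mbox{if $-u\in\Ac$ and $F_t(-u)=-F_t(u)$},\\
1&\mbox{otherwise.}\end{cases}
\]
This random variable need not be $\Hc_t$-measurable. By \HFa, for any
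real random variable $\theta$,
\begin{equation}\label{eq:lin}
\theta I_{t,u}\ge0\quad\Longrightarrow\quad
\theta u\in\Ac\ \mbox{ and }\ F_t(\theta u)=\theta F_t(u).
\end{equation}
Let $(\epsilon_{t,u})$ be the canonical basis of $\R^{\T\times U}$.
Consider the frictionless market with payoffs
\[
X_{t,u}=\big(F_t(u),\,I_{t,u}\,\epsilon_{t,u}\big)
\in\R^d\times\R^{\T\times U},
\]
in which $X_{t,u}$ can be held in any amount
$\theta_{t,u}\in L^0(\R;\Hc_t)$. Once the pairs $(t,u)$ are listed by
non-increasing $t$, this is a market as in Subsection \ref{sub:free}.
Denote its cone $C_n$ by $C$. The gain of a strategy $\theta$ is
\begin{equation}\label{eq:gain}
\sum_{t,u}\theta_{t,u}X_{t,u}
=\Big(\sum_{t,u}\theta_{t,u}F_t(u),\ (\theta_{t,u}I_{t,u})_{t,u}\Big).
\end{equation}

\begin{Lemma}\label{lem:lift}
Under the assumptions of {\rm(i)}, the enlarged market satisfies \NA,
and $A_T(F)=\{g:(g,0)\in C\}$.
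\end{Lemma}

\proof {\bf 1.} Suppose that all the $\theta_{t,u}I_{t,u}$ are
non-negative. By \eqref{eq:lin} and \HFb, the order
$\eta_t=\sum_u\theta_{t,u}u$ belongs to $L^0(\Ac;\Hc_t)$, and
\[
\xi_{t,u}:=\theta_{t,u}F_t(u)=F_t(\theta_{t,u}u)\in N_t(F),\qquad
\sum_u\xi_{t,u}\le F_t(\eta_t).
\]
Hence $(g,0)\in C$ implies $g\in A_T(F)$. For the converse, given
orders $\eta_t$, take $\theta_{t,u}=\eta_t^u$ and use \HA.

\step{2} Now suppose that the gain \eqref{eq:gain} is non-negative.
Step 1 applies, and $r:=\sum_{t,u}\xi_{t,u}\ge0$. We claim that $r=0$
and that $\xi_{t,u}\in N^0_t(F)$ for all $(t,u)$. This is the usual
argument on null strategies, as in \cite{KRS02}, \cite{Sch} and
\cite{B}.

Under \NAr, we have
$\sum_tG_t(\eta_t)\ge\sum_{t,u}G_t(\theta_{t,u}u)\ge r\ge0$. As $G$
satisfies \NAw, equality holds throughout. So $r=0$ and
$G_t(\theta_{t,u}u)=\xi_{t,u}$ for all $(t,u)$, whence
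$\xi_{t,u}\in N^0_t(F)$.

Under \NAs\ and \EF, suppose that some $\xi_{t,u}$ is not zero, and
take $t$ maximal. By \HFb,
$-\xi_{t,u}=\sum_{(s,v)\ne(t,u)}\xi_{s,v}-r$ belongs to $A_t(F)$. It
also belongs to $-N_t(F)$, hence to $N^0_t(F)=\{0\}$, a contradiction.
So all the $\xi_{t,u}$ vanish.

Under \KP, fix $(t,u)$. Apply the condition to the strategy made of the
single order $\theta_{t,u}u$ and to the one made of the sums, date by
date, of all the other orders. By \HFb, their total gain is at least
$r$, and the claim follows.

\step{3} By the claim and \HN, we have $-\theta_{t,u}u\in\Ac$ and
$F_t(-\theta_{t,u}u)=-\theta_{t,u}F_t(u)$. Thus $I_{t,u}=0$ on
$\{\theta_{t,u}>0\}$, so that $\theta_{t,u}I_{t,u}=0$. The gain
\eqref{eq:gain} is therefore zero. \ep

\noindent{\bf Proof of Theorem \ref{thm} (i).} By Lemma \ref{lem:lift}
and Proposition \ref{prop}, $A_T(F)$ is closed in probability.
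Moreover, there is a bounded vector $(Z,\zeta)$ with values in
$(0,\infty)^d\times(0,\infty)^{\T\times U}$ such that
\begin{equation}\label{eq:price}
\bar F_t(u;Z)=-\E[\zeta_{t,u}I_{t,u}\,|\,\Hc_t],\qquad
(t,u)\in\T\times U.
\end{equation}
This gives \Da. To check \Db, replace $\eta$ by
$\eta\one_{\{\bar F_t(\eta;Z)=0\}}$, so that $\bar F_t(\eta;Z)=0$.
Since $\zeta_{t,u}>0$, \eqref{eq:price} implies that $\eta^uI_{t,u}=0$
for all $u\in U$. By \eqref{eq:lin}, $\eta'=-\sum_{u\in U}\eta^uu$
belongs to $L^0(\Ac;\Hc_t)$. As $\eta^u\eta^{-u}=0$, \HA\ and
\eqref{eq:lin} yield
$F_t(\eta')=\sum_{u\in U}F_t(-\eta^uu)=-F_t(\eta)$. Hence
$F_t(\eta)\in N^0_t(F)$. \ep

\subsection{Strict and robust no-arbitrage: proof of (ii)}

Fix $Z\in\Dc(F)$.

\step{1} We prove \NAs. Let $g\in A_t(F)$ be of the form
$-F_t(\eta')+r$, with $\eta'\in L^0(\Ac;\Hc_t)$ and $r\ge0$. Then
$r\le F_t(\eta')+\sum_{s\le t}F_s(\eta_s)$ for some
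$\eta_s\in L^0(\Ac;\Hc_s)$. Take the scalar product with $Z$ and expand
by \HA. Lemma \ref{lem:loc} and \Da\ give
\[
0\le\E[1\wedge(Z\cdot r)]\le\E[\bar F_t(\eta';Z)]
+\sum_{s\le t}\E[\bar F_s(\eta_s;Z)],
\]
where every term on the right is non-positive. So $r=0$ and
$\bar F_t(\eta';Z)=0$. By \Db, $g=-F_t(\eta')\in N^0_t(F)$.

\step{2} For \NAr, we shall take $G$ linear, in the spirit of the
frictionless prices inside the spread of \cite{JK}. Fix $t$ and
$e=e_{ij}$, and put $c_\delta=-\bar F_t(\delta e;Z)\ge0$ for
$\delta=\pm1$. We construct a random vector $L=L_t^{ij}$ such that
$Z\cdot L$ is integrable and
\begin{equation}\label{eq:L}
\E[Z\cdot L\,|\,\Hc_t]=0,\qquad
a^{ij}L\ge F_t(a^{ij}e)\quad\mbox{for all }a\in\Ac.
\end{equation}
If there is a sign $\delta$ such that $\delta a^{ij}\ge0$ on $\Ac$,
take
\[
L=\delta\big(F_t(\delta e)+c_\delta Z/|Z|^2\big).
\]
Otherwise $a^{ij}$ takes both signs on $\Ac$, and then
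$F_t(e)\le-F_t(-e)$. Indeed, both sides vanish if neither $e$ nor $-e$
is in $\Ac$. If $\delta e\in\Ac$, choose $a\in\Ac$ with
$a^{ij}=-\delta$; by \HA\ and \HFb,
$-F_t(-\delta e)=F_t(a+\delta e)-F_t(a)\ge F_t(\delta e)$.
In this case, take
\[
L=(1-\lambda)F_t(e)-\lambda F_t(-e),\qquad
\lambda=\frac{c_1}{c_1+c_{-1}}\quad(0/0=0).
\]
Then $F_t(e)\le L\le-F_t(-e)$ and $(1-\lambda)c_1=\lambda c_{-1}$, so
that \eqref{eq:L} holds.

\step{3} Set $G_t(a)=\sum_{i,j}a^{ij}L^{ij}_t$. Being linear, $G$
belongs to ${\bf F}$. By \eqref{eq:L} and \HA, $G_t\ge F_t$ on $\Ac$.
If $\eta\in L^0(\Ac;\Hc_t)$ and $G_t(\eta)=F_t(\eta)$, then
$\bar F_t(\eta;Z)=0$ by \eqref{eq:L}, and so $F_t(\eta)\in N^0_t(F)$ by
\Db. Finally, if $g\in A_T(G)$ is non-negative, Lemma \ref{lem:loc} and
\eqref{eq:L} give $\E[1\wedge(Z\cdot g)]\le0$, that is, $g=0$. This
proves \NAr. Since $A_T(F)\subset A_T(G)$, \NAw\ holds as well. \ep

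\begin{Remark}{\rm Under \HA\ and \HN, we have shown that \NAr\ implies
\NA\ for the enlarged market, that the latter implies
$\Dc(F)\ne\emptyset$, and that this implies \NAr. The three conditions
are thus equivalent.}
\end{Remark}

\section{Application to a security market}\label{sec:app}

We describe the prices of the fictitious goods in the first example of
\cite{B}. Asset $1$ is cash, and each asset $i\ge2$ has integrable bid
and ask prices $0<\underline S^i_t\le\overline S^i_t$. Take $\Ac=\M^d$,
let $(b_i)$ be the canonical basis of $\R^d$, and define $F$ through
\HA\ by
\[
F_t(e_{1i})=\underline S^i_t\,b_1-b_i,\qquad
F_t(-e_{1i})=b_i-\overline S^i_t\,b_1,\qquad i\ge2,
\]
the other elementary orders having no effect. At mid prices,
$F_t(\eta)$ is worth
$-\frac12\sum_{i\ge2}|\eta^{1i}|(\overline S^i_t-\underline S^i_t)\le0$.
If $F_t(\eta)\in N^0_t(F)$, this value must be zero, and \HN\ follows.
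Here $I_{t,e_{1i}}=I_{t,-e_{1i}}$ is the indicator $I^i_t$ of
$\{\underline S^i_t<\overline S^i_t\}$.

Assume \NAr, and let $(Z,\zeta)$ be as in \eqref{eq:price}. Define
$d\Q/d\Pb=Z^1/\E[Z^1]$ and the $\Q$-martingale
$M^i_t=\E^{\Q}[Z^i/Z^1|\Hc_t]$. Then \eqref{eq:price} reads
\begin{align*}
M^i_t-\E^{\Q}[\underline S^i_t\,|\,\Hc_t]
&=\E^{\Q}[\zeta_{t,e_{1i}}I^i_t/Z^1\,|\,\Hc_t],\\
\E^{\Q}[\overline S^i_t\,|\,\Hc_t]-M^i_t
&=\E^{\Q}[\zeta_{t,-e_{1i}}I^i_t/Z^1\,|\,\Hc_t].
\end{align*}
The values of the two fictitious goods attached to asset $i$ are the
distances from $M^i_t$ to the projected bid and ask prices. Since
$\zeta$ is positive, $M^i_t$ lies strictly inside the projected spread
wherever that spread is not reduced to a point.

\end{document}
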